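\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\GF}{GF}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\begin{center}
{\Large\bfseries
A short disproof of the circuit-cocircuit intersection conjecture
}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fu disproved Oxley's circuit-cocircuit intersection conjecture with an
identically self-dual binary matroid of rank $12$ on $24$ elements whose
intersection sizes are $0,2,4,6,8$, and $12$. We give a short proof of this
theorem, taking the ground set to be the roots of $x^{24}-x$ in
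$\GF(2^{11})$. Two identities in this field, one for the trace and one for
cubes, supply everything needed. The proof uses no generator matrix, no
explicit codeword and no result from coding theory.
\end{abstract}

\section{Introduction}
We work with finite matroids and use the notation of
Oxley~\cite{Oxley2011}. Thus $r(M)$ is the rank of a matroid $M$, and
$\mathcal C(M)$ and $\mathcal C^*(M)$ are its sets of circuits and
cocircuits. When $M$ equals its dual $M^*$, it is called
\emph{identically self-dual}.

A set $C\cap C^*$ with $C\in\mathcal C(M)$ and $C^*\in\mathcal C^*(M)$ is a
\emph{circuit-cocircuit intersection}. Oxley~\cite{Oxley1984} showed that
size four occurs among these sets whenever some larger size does. He also
proposed the following.

\begin{conjecture}[{\cite[Conjecture~15.9.5]{Oxley2011}}]
\label{conj:oxley}
For $k\geq4$, if $k$ is the size of a circuit-cocircuit intersection of a
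matroid, then so is $k-2$.
\end{conjecture}

This holds for graphic matroids by Kingan~\cite{Kingan1999}, for regular
matroids by Kingan and Lemos~\cite{KinganLemos2006}, and for $k\leq7$ by
Shin~\cite{Shin2021,Shin2023}. Recently, Fu~\cite{Fu2026} found that it fails
for $k=12$ in the matroid of the extended binary Golay code.

\begin{theorem}[{Fu~\cite[Theorem~1.2]{Fu2026}}]\label{thm:main}
Some identically self-dual binary matroid $M$ with $24$ elements and rank
$12$ satisfies
\[
 \bigl\{|C\cap C^*|:
 C\in\mathcal C(M),\ C^*\in\mathcal C^*(M)\bigr\}
 =\{0,2,4,6,8,12\}.
\]
Hence $M$ has a circuit-cocircuit intersection of size $12$ but none of
size $10$.
\end{theorem}

Fu starts from an explicit generator polynomial and proves that twelve of its
shifts give independent, orthogonal vectors. Divisibility of the weights by
four then follows by induction, weight four is excluded by a Vandermonde
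determinant, and the intersection sizes are read from listed supports. One
could substitute other short constructions of the code, such as those from
a Hadamard matrix~\cite[Chapter~2]{MacWilliamsSloane1977}, the
icosahedron~\cite[Section~11.3]{BCN1989}, two Hamming
codes~\cite[Chapter~18]{MacWilliamsSloane1977}, or a code over
$\GF(8)$~\cite{Pasquier1980}. In their usual form, these too choose
generators, establish orthogonality, and then carry divisibility from the
generators to their sums.

The proof below needs no generators. A single trace evaluation shows that an
arbitrary cycle of the matroid has size divisible by four, and orthogonality,
the rank and self-duality are consequences. A cubic identity excludes cycles
of size four, with no division into cases. Finally, the trace provides a
$12$-element circuit, and one argument applied to this circuit produces the
intersection sizes $2$, $4$, and $6$ together.

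The matroid is Fu's, and so are the deductions of
Proposition~\ref{prop:circuits} and of the absence of size ten from the two
lemmas. Describing the Golay code by roots of unity is classical. The trace
evaluation is a form of the known congruences modulo four for weights in
cyclic and quadratic-residue codes; see Solomon and
McEliece~\cite{SolomonMcEliece1966}
and~\cite[Chapter~16]{MacWilliamsSloane1977}. The cubic identity is the
familiar one behind double-error-correcting BCH codes, and we reach it
through the congruence $2^8\equiv3\pmod{23}$, which Fu also uses. Our
contribution is the short route through these ideas, together with the
uniform construction of the intersections.

\section{Construction and weight bounds}

Let $M$ be represented over $\GF(2)$ by vectors $(v_a)_{a\in E}$. Call
$Z\subseteq E$ a \emph{cycle} if $\sum_{a\in Z}v_a=0$. Under symmetric
difference, the cycles form a vector space $W$ of dimension $|E|-r(M)$.
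Its orthogonal space $W^\perp$ consists of the sets that meet every cycle in
an even number of elements. Equivalently, it consists of the sets
$\{a\in E:\varphi(v_a)=1\}$, where $\varphi$ is a linear functional. The
circuits and cocircuits of $M$ are the minimal nonempty members of $W$ and
$W^\perp$, respectively~\cite[Section~9.2]{Oxley2011}.

Since $2^{11}-1=23\cdot89$, the multiplicative group of $F=\GF(2^{11})$ has a
subgroup $U$ of order $23$. From now on, let $E=U\cup\{0\}$, and let $M$ be
represented by the vectors $v_a=(1,a)$ in the $12$-dimensional binary space
$\GF(2)\times F$. Thus
\[
 Z\subseteq E\text{ is a cycle}
 \quad\Longleftrightarrow\quad
 |Z|\text{ is even and }\sum_{a\in Z}a=0.
\]

The trace $T(x)=\sum_{i=0}^{10}x^{2^i}$ is a linear map from $F$ to $\GF(2)$
with $T(1)=1$. The powers of $2$ modulo $23$ form a group of odd order $11$,
which therefore omits $-1$. So the numbers $\pm2^i$ with $0\leq i\leq10$ run
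through the $22$ nonzero residues, and
\begin{equation}\label{eq:trace}
 T(a)+T(a^{-1})=a+a^2+\cdots+a^{22}=1
 \qquad(a\in U-\{1\}).
\end{equation}

\begin{lemma}\label{lem:four}
The size of every cycle is divisible by four. Moreover, $W=W^\perp$ and
$r(M)=12$.
\end{lemma}

\begin{proof}
Let $Z$ be a cycle, and put $X=Z-\{0\}$ and $n=|X|$. Then, in $\GF(2)$,
\[
 0=T\Bigl(\sum_{a\in X}a\,\sum_{b\in X}b^{-1}\Bigr)
  =\sum_{a,b\in X}T(a/b)
  =n+\binom n2,
\]
because each term with $a=b$ is $1$, and each unordered pair of distinct
elements contributes $1$ by \eqref{eq:trace}. Hence four divides $n(n+1)$.
As $|Z|$ is whichever of $n$ and $n+1$ is even, four divides $|Z|$.

For cycles $Y$ and $Z$, it follows that four divides
$|Y|+|Z|-|Y\sd Z|=2|Y\cap Z|$. So $W\subseteq W^\perp$, which gives
$24-r(M)\leq r(M)$. Since $r(M)\leq12$, equality holds in both.
\end{proof}

\begin{lemma}\label{lem:eight}
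No cycle has size four. Hence a nonempty cycle has at least eight elements.
\end{lemma}

\begin{proof}
As $256\equiv3\pmod{23}$, every $x\in E$ satisfies $x^{256}=x^3$. If
$a,b,c,d\in E$ and $d=a+b+c$, then in characteristic two
\[
 0=(a+b+c+d)^{256}=a^3+b^3+c^3+(a+b+c)^3=(a+b)(a+c)(b+c).
\]
So $a,b,c$ are not distinct. The second assertion now follows from
Lemma~\ref{lem:four}.
\end{proof}

\section{Circuit-cocircuit intersections}

The two lemmas allow circuits to be recognized by size alone.

\begin{proposition}\label{prop:circuits}
We have $M=M^*$. Every circuit has size $8$ or $12$, and every nonempty cycle
with at most $12$ elements is a circuit.
\end{proposition}

\begin{proof}
Since $W=W^\perp$, circuits and cocircuits coincide, so $M=M^*$. A circuit
has at most $r(M)+1=13$ elements, so its size is $8$ or $12$ by
Lemmas~\ref{lem:four} and~\ref{lem:eight}. A nonempty cycle that is not
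minimal splits into two disjoint nonempty cycles, so it has at least $16$
elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The matroid $M$ is binary, has $24$ elements and rank $12$, and equals $M^*$.
It remains to determine the sizes of intersections of two circuits, which
may be equal. Such a size is even, because $W=W^\perp$, and it is at most
$12$. Two circuits with exactly ten common elements would both have size
$12$, and their symmetric difference would be a cycle of size four. By
Lemma~\ref{lem:eight}, size $10$ does not occur.

For the other sizes, consider
\[
 D=\{a\in E:T(a)=1\}.
\]
This set contains $1$ but not $0$, and by \eqref{eq:trace} it contains
exactly one member of each of the eleven pairs $\{a,a^{-1}\}$ in $U-\{1\}$.
So $|D|=|E-D|=12$. The functionals $(t,x)\mapsto T(x)$ and
$(t,x)\mapsto t+T(x)$ show that $D$ and $E-D$ lie in $W^\perp=W$, so both
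are circuits. Intersecting them with $D$ gives the sizes $12$ and $0$.

Now fix $d\in D$ and $j\in\{2,4,6\}$, and choose a $j$-element set
$J\subseteq D-\{d\}$. Since $D-\{d\}$ is independent, a linear functional can
take any prescribed values on it. Thus some $Z\in W^\perp=W$ meets $D-\{d\}$
exactly in $J$. As $|Z\cap D|$ is even, $Z\cap D=J$. The cycles $Z$ and
$Z\sd(E-D)$ both meet $D$ in $J$, and their parts outside $D$ partition
$E-D$. So one of these cycles, say $C_j$, has at most six elements outside
$D$. Then
\[
 0<|C_j|\leq j+6\leq12,
\]
so $C_j$ is a circuit, and $|C_j\cap D|=j$. Finally, $|C_2|\leq8$ forces
$|C_2|=8$, and intersecting $C_2$ with itself gives the size $8$.
\end{proof}

\end{document}
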